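\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mypro}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{myex}[mythm]{Example}
\newtheorem{myrmk}[mythm]{Remark}

\title{A short construction of large sets without landmark configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fraser's theorem on large subsets of $\mathbb{R}^n$, or of $K^n$ for a non-archimedean local field $K$, that avoid functions with landmark pairs. The set is built without reference to the zeros or derivatives of the functions. These enter only afterwards, through a single difference quotient.
\end{abstract}

\section{Introduction and Background}

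How large can a set be if it omits a prescribed configuration of points? In additive combinatorics size is measured by cardinality, and the theorems of Roth \cite{Roth} and of Ellenberg and Gijswijt \cite{EG} show that a set without three-term progressions must be small. When size is measured by Hausdorff dimension, there is much more room. Say that a set $E$ \textbf{avoids} a function $f$ if $f(x^{(1)},\ldots,x^{(v)})\neq 0$ whenever $x^{(1)},\ldots,x^{(v)}$ are distinct points of $E$. Keleti \cite{Keleti} found sets of full dimension that avoid certain linear functions. M\'ath\'e \cite{Mathe} found a compact subset of $\mathbb{R}^n$ of dimension $n/d$ that avoids all nonzero rational polynomials of degree at most $d$. For functions with no arithmetic structure there are bounds due to Fraser and Pramanik \cite{FP} and to Denson, Pramanik and Zahl \cite{DPZ}, but these decay as $v$ grows.

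Fraser \cite{Framework} isolated the arithmetic behind M\'ath\'e's theorem in the notion of a \textbf{landmark pair}, and proved an avoidance theorem for functions that have such pairs. We give a short proof of his result, which is Theorem \ref{Main} below. The proof is contained in Sections \ref{Single} and \ref{Construction}, and it uses only the definitions and the mass distribution principle. The following is a typical consequence of the method.

\begin{mycor}\label{Polynomials}
Let $K=\mathbb{R}$ and let $R$ be the field of real algebraic numbers, or let $K=\mathbb{F}((t))$ and $R=\mathbb{F}[t]$ for a finite field $\mathbb{F}$. For all integers $n,d\geq 1$, some compact set $E\subset K^n$ of Hausdorff dimension $n/d$ avoids every nonzero polynomial of degree at most $d$ with coefficients in $R$.
\end{mycor}

The real case is in \cite{Framework}. The function field case is in \cite{Local} under the restriction $d<\operatorname{char}K$, which we do not need.

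The earlier proofs remove the zeros of a function one region at a time, and need uniform control of its derivatives on each region. In \cite{Framework} this control is supplied by a queue that treats higher derivatives before lower ones. The resulting set is uneven, and its dimension is estimated in several cases. M\'ath\'e's argument for polynomials is the closest to ours. It has no queue, but it covers the regular zeros by countably many neighbourhoods, proves a Taylor estimate on each, and ends with a long dimension lemma.

Our simplification is to build the set first and differentiate afterwards. We arrange that every tuple $z$ of distinct points of $E$ is approached by landmarks along every coordinate direction, at scales that the values of the function on those landmarks stay away from. If $z$ is a zero, the definition of the derivative then forces it to be a critical point. No derivative bounds, covering of the zero set or ordering of the derivatives are needed. Moreover, all balls of a given stage are subdivided alike, so the lower bound on the dimension comes from one inequality.

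Several ingredients are borrowed. Translating landmarks in one coordinate, and reducing to regular zeros along a chain of derivatives, are ideas of M\'ath\'e \cite[Section 2]{Mathe}. Listing every task infinitely often is a device used by Yavicoli \cite{Yavicoli} and in \cite{DPZ}. The dimension estimate is of a standard type; compare \cite[Chapter 4]{Falconer} and \cite{DPZ}.

\section{Landmark Pairs}

Throughout, $K$ is $\mathbb{R}$ or a non-archimedean local field. In the second case, a uniformizer has absolute value equal to the reciprocal of the order of the residue field. We give $K^n$ the maximum norm and take balls to be closed. The theorem to be proved is as follows.

\begin{mythm}[Fraser \cite{Framework}]\label{Main}
Let $B\subset K^n$ be a ball. Let $r,\gamma,\sigma,d$ be positive numbers with $r<1$ and $\sigma\leq d\gamma$, and let $\epsilon_m\to 0$ be positive. For each $q\geq 1$, let $f_q:K^{nv_q}\to K$, and let
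\[
f_q=D_{0,q}f_q,\quad D_{1,q}f_q,\quad\ldots,\quad D_{|\alpha_q|,q}f_q=\partial^{\alpha_q}f_q
\]
be a chain in which each member after the first is a first-order partial derivative of the preceding one. Suppose that the last member has no zero on $B^{v_q}$. Suppose that every other member is differentiable on $B^{v_q}$ and has, for each $m$, a weak approximate landmark pair on $B$ with parameters $(r,\gamma,\sigma)$ and degree $d+\epsilon_m$. Then some compact set $E\subset B$ of Hausdorff dimension $\frac{n\sigma}{d\gamma}$ avoids every $f_q$.
\end{mythm}

Here $g$ is differentiable at $z$ if $g(z+h)=g(z)+\nabla g(z)\cdot h+o(|h|)$ as $h\to 0$. It remains to recall the definition of the pairs.

\begin{mydef}[Weak Approximate Landmark Pair]\label{Pair}
Let $g:K^{nv}\to K$. Let $\ell_1$ and $\ell_2$ be functions on $K^n$ and $K$, respectively, with values in $\{0,1,\ldots,\infty\}$. They form a \textbf{weak approximate landmark pair} for $g$ on $B$, with parameters $(r,\gamma,\sigma)$ and degree $d$, if the following hold for some infinite set $J\subset\mathbb{N}$, some $\kappa>0$, and every $\epsilon>0$.
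\begin{itemize}
\item Separation property: if $w\neq 0$ and $\ell_2(w)<\infty$, then $|w|\geq C(\epsilon)^{-1}r^{\gamma(1+\epsilon)\ell_2(w)}$.
\item Ubiquity property: if $j\in J$ and $x\in B$, then some $y$ with $\ell_1(y)\leq j$ satisfies $|x-y|\leq C(\epsilon)r^{(\sigma-\epsilon)j}$.
\item Function property: if $j\in J$ and $y\in B^v$ has $\max_i\ell_1(y^{(i)})\leq j$, then some $w$ with $\ell_2(w)\leq dj+o(j)$ satisfies $|g(y)-w|\leq r^{(d\gamma+\kappa)j}$. The term $o(j)$ does not depend on $y$.
\end{itemize}
Points at which $\ell_1$ is finite are called \textbf{landmarks}.
\end{mydef}

\begin{myrmk}
The hypotheses in \cite{Framework} are slightly stronger. There the functions are strictly differentiable, ubiquity is required for all $j$, and $\ell_1$ comes from a function on $K$ by taking the maximum over the coordinates. The conditions $r<1$ and $\sigma\leq d\gamma$ are used there without being listed. The second says only that the claimed dimension is at most $n$.

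The function property is printed in \cite{Framework} with ``$=j$'' in place of ``$\leq j$'', but Section 5 of that paper applies it in the form above, and the printed form cannot be intended. With equality, $\ell_1\equiv 1$, $\ell_2\equiv\infty$ and $J=\{2,3,\ldots\}$ would give every function a pair with $d=\gamma=\sigma=1$. We would then obtain a compact planar set of dimension $2$ without three collinear points, and no such set exists \cite[Remark 2.4]{Mathe}.
\end{myrmk}

Only the ratio $\sigma/(d\gamma)$ will matter. For $0<\theta\leq 1$, we call $g$ \textbf{$\theta$-admissible} if, for every $\tau<\theta$, it has a weak approximate landmark pair on $B$ whose parameters and degree satisfy $\sigma/(d\gamma)>\tau$.

\section{Examples of Real and Non-Archimedean Landmarks}

The two examples in this section are used only for Corollary \ref{Polynomials}. In both, $\gamma=\sigma=1$ and $J=\mathbb{N}$, and the function property holds with $w$ equal to the value of the function.

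\begin{myex}\label{Real}
Let $K=\mathbb{R}$ and $B=[0,1]^n$. A polynomial $P$ of degree at most $d$ with real algebraic coefficients is $1/d$-admissible.
\end{myex}

\begin{proof}
Let $F\subset\mathbb{R}$ be the number field generated by the coefficients. By a theorem of Pisot \cite[Chapter I]{Salem}, $F$ contains an algebraic integer $\lambda>1$ such that $|\phi(\lambda)|<1$ for every embedding $\phi:F\to\mathbb{C}$ other than the identity. Put $r=1/\lambda$. Let $\ell_1(y)$ be the least $j$, if there is one, such that each coordinate of $y$ has the form $\sum_{i=1}^j a_i\lambda^{-i}$ with integers $0\leq a_i\leq\lambda$. Let $\ell_2(w)$ be the least $j\geq 0$ such that $w=0$ or $|w|\geq\lambda^{-j}$. Separation is immediate, and the greedy expansion in base $\lambda$ gives ubiquity.

For the function property we use Garsia's separation argument \cite{Garsia}. Fix an integer $b\geq 1$ such that the coefficients of $bP$ are algebraic integers, and suppose that $\max_i\ell_1(y^{(i)})\leq j$. The number $\lambda^j$ and the coordinates of $\lambda^jy$ are algebraic integers whose images under each $\phi$ above are bounded independently of $j$ and $y$. The same holds for $\xi=b\lambda^{dj}P(y)$, which is a fixed polynomial in these numbers. If $\xi\neq 0$, its norm has absolute value at least $1$, so $|\xi|$ is bounded below. Hence $\ell_2(P(y))\leq dj+O(1)$.
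\end{proof}

\begin{myex}[{\cite[Section 4]{Framework}}]\label{Function}
Let $K=\mathbb{F}((t))$ and $B=\mathbb{F}[[t]]^n$. A polynomial $P$ of degree at most $d$ with coefficients in $\mathbb{F}[t]$ is $1/d$-admissible.
\end{myex}

\begin{proof}
Put $r=|t|$. Let $\ell_2$ be the degree in $t$ on $\mathbb{F}[t]$, with $\ell_2(0)=0$, and let it be infinite elsewhere. Let $\ell_1$ be the maximum of $\ell_2$ over the coordinates. A nonzero $w\in\mathbb{F}[t]$ has $|w|\geq r^{\deg w}$, truncating power series gives ubiquity, and $\ell_2(P(y))\leq d\max_i\ell_1(y^{(i)})+O(1)$.
\end{proof}

\section{Landmarks at a Single Scale}\label{Single}

All that we need from Definition \ref{Pair} is that the values of $g$ on a fairly dense set leave a gap.

\begin{mylem}\label{Gap}
Let $g:K^{nv}\to K$ be $\theta$-admissible, let $0<\tau<\theta$, and let $M\geq 1$. There are arbitrarily small $u\in K\setminus\{0\}$ for which some set $\Lambda\subset B$ has the following properties:
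\begin{enumerate}
\item $\Lambda$ meets every ball of radius $|u|^\tau$ contained in $B$.
\item $|g(y)/u|\notin[1/M,M]$ for every $y\in\Lambda^v$.
\end{enumerate}
\end{mylem}

\begin{proof}
Take a pair for $g$ with $d\gamma<\sigma/\tau$. Choose $\beta$ slightly larger than $d\gamma$, and then $\epsilon>0$ small, so that
\[
d\gamma(1+\epsilon)<\beta<d\gamma+\kappa\qquad\text{and}\qquad\tau\beta<\sigma-\epsilon.
\]
For $j\in J$, let $\Lambda=\{y\in B:\ell_1(y)\leq j\}$, and pick $u$ with $|u|$ comparable to $r^{\beta j}$. Let $j\to\infty$ in $J$. Since $r^{(\sigma-\epsilon)j}=o(|u|^\tau)$, ubiquity gives part 1 for large $j$.

For $y\in\Lambda^v$, the function property gives $g(y)=w+o(|u|)$ with $\ell_2(w)\leq dj+o(j)$. By separation, either $w=0$ or $|w/u|\geq r^{(d\gamma(1+\epsilon)-\beta)j+o(j)}$, and this bound tends to infinity. These estimates are uniform in $y$, so part 2 holds for large $j$.
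\end{proof}

\section{Construction of the Set}\label{Construction}

We prove the following statement, which makes no assumption of nondegeneracy.

\begin{mypro}\label{Critical}
Let $0<\theta\leq 1$, and let $\mathcal{G}$ be a countable family of $\theta$-admissible functions. There is a compact set $E\subset B$ of Hausdorff dimension $n\theta$ with the following property. If $g\in\mathcal{G}$ vanishes at a tuple $z$ of distinct points of $E$ and is differentiable at $z$, then $\nabla g(z)=0$.
\end{mypro}

\begin{proof}[Proof of Theorem \ref{Main}]
Apply the proposition with $\theta=\sigma/(d\gamma)$ to the functions $D_{j,q}f_q$ with $j<|\alpha_q|$. Suppose that $f_q$ vanishes at a tuple $z$ of distinct points of $E$. Then each member of its chain vanishes at $z$ in turn. This contradicts $\partial^{\alpha_q}f_q(z)\neq 0$.
\end{proof}

We turn to the proposition. From now on, the constants implied by $\lesssim$ and $\gtrsim$ depend only on $K$ and $n$. A ball of radius $\rho$ has Haar measure comparable to $\rho^n$, so a set of diameter $\rho$ meets $\lesssim 1+(\rho/h)^n$ members of any disjoint family of balls of radius $h$. Also, by subdivision, a ball of radius $\rho\geq h$ contains $\gtrsim(\rho/h)^n$ disjoint balls of radius $h$.

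Fix $0<\tau_0<\tau_1<\cdots$ with limit $\theta$. Consider all triples $(g,e,U)$ in which $g\in\mathcal{G}$, $e$ is a standard basis vector of $K^n$, and $U$ belongs to a fixed countable base of open sets of $K^n$. List them as $(g_k,e_k,U_k)$, $k\geq 1$, so that each occurs infinitely often. (If $\mathcal{G}$ is empty, use the zero function, for which Lemma \ref{Gap} holds with $\Lambda=B$.)

\paragraph{Stage 0} Shrinking $B$, we may assume that its radius $\delta_0$ is at most $1$. Put $E_0=B$ and $N_0=1$.

\paragraph{Stage $k$} Suppose that $E_{k-1}$ is a union of $N_{k-1}$ disjoint balls of radius $\delta_{k-1}$. Apply Lemma \ref{Gap} to $g_k$, with $\tau=\tau_k$ and $M=k$, to obtain $u_k$ and $\Lambda_k$. Put
\[
h_k=|u_k|^{\tau_k},\qquad\delta_k=|u_k|/k,
\]
and let $m_k$ be the largest number of disjoint balls of radius $3h_k$ that fit in a ball of radius $\delta_{k-1}$. We take $u_k$ so small that
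\begin{equation}\label{Scales}
\delta_k\leq|u_k|\leq h_k\leq\delta_{k-1}/3,\qquad m_k\gtrsim(\delta_{k-1}/h_k)^n,\qquad m_k\geq\delta_k^{-n\tau_{k-1}}.
\end{equation}
The last condition can be met because $\tau_k>\tau_{k-1}$.

In each ball of $E_{k-1}$, place $m_k$ disjoint balls of radius $3h_k$, which we call \textbf{cells}. For each cell, part 1 of Lemma \ref{Gap} provides a point $y\in\Lambda_k$ within $h_k$ of its centre. Retain the ball of radius $\delta_k$ centred at $y+u_ke_k$ if $y\in U_k$, and at $y$ otherwise. By \eqref{Scales}, this ball lies in the cell. Let $E_k$ be the union of the $N_k=m_kN_{k-1}$ retained balls.

\medskip
Let $E=\bigcap_kE_k$. This set is compact, and \eqref{Scales} shows that $\delta_k$ and $u_k$ tend to $0$. By construction, for every $x\in E$ and every $k\geq 1$ there is a $y\in\Lambda_k$ with
\begin{equation}\label{Approach}
|x-y-\mathbf{1}_{U_k}(y)\,u_ke_k|\leq|u_k|/k.
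\end{equation}

\subsection{Zeros on $E$}

Let $g$ and $z=(z^{(1)},\ldots,z^{(v)})$ be as in the proposition. Let $\mathbf{e}$ be any standard basis vector of $K^{nv}$, say with $e$ in the $i$th block and zeros elsewhere. Choose a set $U$ in the base that contains $z^{(i)}$ and whose closure contains no other point of the tuple.

Let $k\to\infty$ through the stages at which $(g_k,e_k,U_k)=(g,e,U)$. Applying \eqref{Approach} to each point of $z$ gives tuples $y_k\in\Lambda_k^v$ that converge to $z$. For large $k$, the $i$th point of $y_k$ lies in $U$ and the others do not. Thus $y_k=z-u_k\mathbf{e}+o(|u_k|)$. Since $g$ vanishes at $z$ and is differentiable there,
\[
\frac{g(y_k)}{u_k}\longrightarrow-\nabla g(z)\cdot\mathbf{e}.
\]
But $|g(y_k)/u_k|\notin[1/k,k]$ by part 2 of Lemma \ref{Gap}, so the limit must be zero. As $\mathbf{e}$ was arbitrary, $\nabla g(z)=0$.

\subsection{Hausdorff Dimension of $E$}

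The cells of Stage $k$ are disjoint and lie in $B$, so $N_k\lesssim h_k^{-n}\leq\delta_k^{-n\theta}$. Since $E$ is covered by $N_k$ balls of radius $\delta_k$, its dimension is at most $n\theta$.

For the lower bound, let $\mu$ be the probability measure on $E$ that gives mass $1/N_k$ to each ball of $E_k$, and hence to each cell of Stage $k$. Fix $0<s<n\theta$. By \eqref{Scales}, $N_k\geq m_k\geq\delta_k^{-s}$ for all large $k$. Let $A$ be a Borel set of sufficiently small diameter $\rho>0$, and choose $k$ with $\delta_k\leq\rho<\delta_{k-1}$. Then $A$ meets $\lesssim 1+(\rho/h_k)^n$ cells of Stage $k$. Using \eqref{Scales} and $s\leq n$, we get
\[
\mu(A)\lesssim\frac{1}{N_k}+\frac{(\rho/h_k)^n}{m_kN_{k-1}}\lesssim\delta_k^s+\Bigl(\frac{\rho}{\delta_{k-1}}\Bigr)^n\delta_{k-1}^s\leq 2\rho^s.
\]
Summing this bound over any sufficiently fine cover of $E$ shows that $\mathcal{H}^s(E)>0$; this is the mass distribution principle. Hence $E$ has dimension $n\theta$, and the proofs of Proposition \ref{Critical} and Theorem \ref{Main} are complete. \qed

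\section{Application to Polynomials}

\begin{proof}[Proof of Corollary \ref{Polynomials}]
The polynomials in question, for all $v$, form a countable family. They are $1/d$-admissible by Examples \ref{Real} and \ref{Function}. Let $E$ be given by Proposition \ref{Critical}, and suppose that one of them vanishes at a tuple $z$ of distinct points of $E$. Let $P$ be such a polynomial of least degree. It is not constant. Its first partial derivatives vanish at $z$ and have smaller degree, so they are all the zero polynomial. Over $\mathbb{R}$ this is a contradiction.

In characteristic $p$, it means that every exponent in $P$ is divisible by $p$. Each element of $\mathbb{F}$ is a $p$th power, so we can write $P=\sum_{i=0}^{p-1}t^iQ_i^p$, where the $Q_i$ have coefficients in $\mathbb{F}[t]$ and smaller degree than $P$. The nonzero terms among the $t^iQ_i(z)^p$ have distinct valuations modulo $p$, so $P(z)=0$ forces every $Q_i(z)$ to vanish. Some $Q_i$ is a nonzero polynomial, which contradicts the choice of $P$.
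\end{proof}

\end{document}
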